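\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dn}{\mathscr{D}}
\newcommand{\en}{\mathscr{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title{On Nahm-type sums with double poles and little $q$-Legendre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kanade, Milas and Russell on Nahm-type sums with double poles,
which yields their representations of the Andrews-Gordon series, the Andrews-Bressoud series and
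Rogers' false theta functions. The sums are obtained by iterating the operator $x^j\mapsto(qx;q)_j$,
and this operator is diagonal in the basis of little $q$-Legendre polynomials.
The only $q$-series identity needed for the main theorem is Euler's expansion of $1/(z;q)_\infty$.
\end{abstract}
\maketitle

\section{Introduction and Motivation}

Nahm-type sums in which every Pochhammer symbol in the denominator is squared arise in the formulas of
C\'ordova and Shao \cite{CS} for Schur indices of Argyres-Douglas theories.
A typical identity, found by C\'ordova, Gaiotto and Shao \cite{CGS} in their study of surface defects, is
\begin{equation}\label{eqn:RR}
(q)_\infty^2\sum_{n_1,n_2\geq0}\frac{(2-q^{n_2})\,q^{n_1n_2+n_1+n_2}}{(q)_{n_1}^2(q)_{n_2}^2}
=\frac{1}{(q,q^4;q^5)_\infty}.
\end{equation}
Its left-hand side is built from two members of the family
\begin{equation}\label{eqn:D}
\dn_{t,s}(w,q)=\sum_{n_1,\dots,n_t\geq0}q^{n_s}\,
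\frac{(-w)_{n_1}\,q^{n_1n_2+\cdots+n_{t-1}n_t+n_1+\cdots+n_t}}{(q)_{n_1}^2\cdots(q)_{n_t}^2},
\qquad t\geq1,\quad 1\leq s\leq t+1,
\end{equation}
where $n_{t+1}=0$, so that the factor $q^{n_s}$ is absent when $s=t+1$.

Jennings-Shaffer and Milas evaluated $\dn_{t,t+1}(w,q)$, first for $w=0$ \cite{JM1} and then for all $w$ \cite{JM2}.
Kanade, Milas and Russell \cite[Theorem 5.1]{KMR} expressed $\dn_{t,s}(w,q)$ as a single series of theta type
for $t\geq2$ and $t/2<s\leq t+1$. Their theorem specializes to double pole representations of the
Andrews-Gordon series, the Andrews-Bressoud series and Rogers' false theta functions.

The proof in \cite{KMR}, which is the only proof of the full theorem known to us, has two stages.
The first turns \eqref{eqn:D} into a multiple sum with single poles. It uses a constant term in non-commuting variables,
the pentagon relation, two expansions due to Andrews, and Heine's transformation.
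The second evaluates the new sum by means of Slater's pair B(3), Bailey's lemma, and a further transformation of
Bailey pairs, found by conjugating several infinite matrices.
Some special cases have other treatments. For $w=0$ and $s=t+1$, the first stage is carried out with commuting variables in
\cite[Section 5]{JM1}. For $w=0$ and $t\leq3$, the sums are reduced to known identities by hypergeometric transformations in
\cite[Section 8]{KMR}. For related work on Macdonald indices, see Andrews, Banerjee, Singh and Tao \cite{ABST},
who transform refined double pole sums step by step, and Chern, Tran and Wakhare \cite{CTW},
who use orthogonal polynomials to construct a conjugate Bailey pair.

Our purpose is to replace both stages by the diagonalization of one operator.
By Euler's identity, summing over one variable in \eqref{eqn:D} amounts to applying the map $T\colon x^j\mapsto(qx)_j$
to a polynomial. This map preserves degrees and is symmetric for the inner product $\sum_n q^nf(q^n)g(q^n)$.
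The orthogonal polynomials are therefore its eigenvectors, and their three-term recurrence accounts for the factor $q^{n_s}$.
The argument needs no Bailey pairs, quantum dilogarithms or hypergeometric transformations.
It treats both parities of $t$ together, and it covers all $t\geq1$ and $1\leq s\leq t+1$.

The polynomials involved are the little $q$-Legendre polynomials. Their norms and recurrence are classical
\cite[Section 3.12.1]{KS}, but we prove them, in order to keep the whole argument on the page.
We construct the polynomials from a partial fraction expansion, as is customary for M\"untz-Legendre polynomials \cite{BEZ};
the underlying moment matrix is, up to a scalar, the quantum Hilbert matrix of \cite{AB}.
The use of little $q$-Jacobi polynomials to prove identities of Rogers-Ramanujan type goes back to Andrews and Askey \cite{AA}.

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:legendre} we construct the polynomials,
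and in Section \ref{sec:dpns} we relate $\dn_{t,s}$ to $T$ and diagonalize $T$.
The main result, Theorem \ref{thm:main}, is proved in Section \ref{sec:main}.
In Section \ref{sec:special} we recover from it the six families of identities in \cite[Sections 6 and 7]{KMR}.

\section{Preliminary $q$-series identities}
\label{sec:prelim}

We assume $|q|<1$ and write $(a)_n=(a;q)_n=(1-a)(1-aq)\cdots(1-aq^{n-1})$ for $0\leq n\leq\infty$.
A symbol with several arguments stands for the corresponding product.
Euler's identity \cite[Corollary 2.2]{And} reads
\begin{equation}\label{eqn:euler}
\sum_{n\geq0}\frac{z^n}{(q)_n}=\frac1{(z)_\infty},\qquad |z|<1.
\end{equation}
In Section \ref{sec:special} only, we also use the Jacobi triple product identity \cite[Theorem 2.8]{And} in the form
\begin{equation}\label{eqn:jtp}
\sum_{n\in\ZZ}(-1)^nq^{M\binom{n+1}2-bn}=(q^b,q^{M-b},q^M;q^M)_\infty,\qquad 0<b<M.
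\end{equation}

\section{Results on little $q$-Legendre polynomials}
\label{sec:legendre}

In this section and the next, $0<q<1$. We equip $\RR[x]$ with the positive definite inner product
\[
\ip fg=\sum_{n\geq0}q^nf(q^n)g(q^n),\qquad\text{so that}\qquad \ip{x^N}{x^j}=\frac1{1-q^{N+j+1}}.
\]

\begin{defi}
For $r\geq0$, let $p_r(x)=\sum_{j=0}^rc_{r,j}x^j$, where the $c_{r,j}$ are the coefficients in the partial fraction expansion
\begin{equation}\label{eqn:pf}
\frac{(yq^{1-r})_r}{(yq)_{r+1}}=\sum_{j=0}^r\frac{c_{r,j}}{1-yq^{j+1}}.
\end{equation}
We also put
\[
\omega_r=q^{r^2}-q^{(r+1)^2},\qquad \gamma_r=q^{r^2}\,\frac{1-q^r}{1+q^r}.
\]
\end{defi}

\begin{prop}\label{prop:orth}
The polynomials $p_r$ are mutually orthogonal, with $\deg p_r=r$, $p_r(1)=1$ and $\ip{p_r}{p_r}=1/\omega_r$.
Moreover, for every integer $N\geq0$,
\begin{equation}\label{eqn:moment}
\ip{x^N}{p_r}=\frac{(q^{N+1-r})_r}{(q^{N+1})_{r+1}}.
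\end{equation}
\end{prop}

\begin{proof}
In \eqref{eqn:pf}, the choice $y=0$ gives $p_r(1)=1$, and the choice $y=q^N$ gives \eqref{eqn:moment}.
The right-hand side of \eqref{eqn:moment} vanishes for $N<r$, which proves orthogonality.
Multiplying \eqref{eqn:pf} by $1-yq^{r+1}$ and setting $y=q^{-r-1}$, we find
\begin{equation}\label{eqn:lead}
c_{r,r}=\frac{(q^{-2r})_r}{(q^{-r})_r}=q^{-r^2}\frac{(q)_{2r}}{(q)_r^2}\neq0.
\end{equation}
Hence $\deg p_r=r$ and $\ip{p_r}{p_r}=c_{r,r}\ip{x^r}{p_r}=c_{r,r}\,(q)_r^2/(q)_{2r+1}=1/\omega_r$.
\end{proof}

\begin{prop}\label{prop:rec}
For $r\geq0$ we have
\begin{equation}\label{eqn:rec}
\omega_r\,xp_r=\omega_rp_r+\gamma_r(p_{r-1}-p_r)+\gamma_{r+1}(p_{r+1}-p_r),
\end{equation}
where the term containing $\gamma_0=0$ is omitted.
\end{prop}

\begin{proof}
The coefficient of $p_j$ in $\omega_r\,xp_r$ is $A_{r,j}=\omega_r\omega_j\ip{xp_r}{p_j}$, which is symmetric in $r$ and $j$.
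It vanishes for $j>r+1$ by degree, and so it vanishes for $|j-r|>1$. Comparing leading coefficients by means of \eqref{eqn:lead} gives
\[
A_{r,r+1}=\omega_r\frac{c_{r,r}}{c_{r+1,r+1}}
=\omega_r\,\frac{q^{2r+1}(1-q^{r+1})^2}{(1-q^{2r+1})(1-q^{2r+2})}=\gamma_{r+1}.
\]
By symmetry, $A_{r,r-1}=\gamma_r$ for $r\geq1$. Setting $x=1$ now gives $A_{r,r}=\omega_r-\gamma_r-\gamma_{r+1}$.
\end{proof}

\section{Nahm-type sums with double poles}
\label{sec:dpns}

\begin{defi}
Let $X$ and $T$ be the linear operators on $\RR[x]$ given by
\[
Xx^j=x^{j+1},\qquad Tx^j=(qx)_j\qquad(j\geq0).
\]
We denote the leading coefficient of $Tx^j$ by $\lambda_j=(-1)^jq^{\binom{j+1}2}$.
\end{defi}

For every $f\in\RR[x]$ and every integer $m\geq0$, we have
\begin{equation}\label{eqn:kernel}
(Tf)(q^m)=(q)_\infty\sum_{n\geq0}\frac{q^{mn+n}}{(q)_m(q)_n}\,f(q^n).
\end{equation}
Indeed, for $f=x^j$ the right-hand side is $(q^{m+1})_\infty/(q^{m+j+1})_\infty=(q^{m+1})_j$, by \eqref{eqn:euler}.
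We draw two consequences from this formula. The series in their proofs converge absolutely,
because $f(q^n)$ and $1/(q)_n$ are bounded in $n$.

\begin{prop}\label{prop:word}
For integers $t\geq1$, $1\leq s\leq t+1$ and $N\geq0$, we have
\[
(q)_N\,(q)_\infty^t\,\dn_{t,s}(-q^{N+1},q)=\bigl(T^{t+1-s}XT^sx^N\bigr)(1).
\]
\end{prop}

\begin{proof}
Applying \eqref{eqn:kernel} $t$ times gives, for any $f\in\RR[x]$ and $n_{t+1}\geq0$,
\[
\bigl(T^{t+1-s}XT^{s-1}f\bigr)(q^{n_{t+1}})
=(q)_\infty^t\sum_{n_1,\dots,n_t\geq0}q^{n_s}f(q^{n_1})\prod_{j=1}^t\frac{q^{n_jn_{j+1}+n_j}}{(q)_{n_j}(q)_{n_{j+1}}}.
\]
Now take $n_{t+1}=0$ and $f=Tx^N$, for which $f(q^n)=(q^{n+1})_N=(q)_N\,(q^{N+1})_n/(q)_n$.
\end{proof}

\begin{prop}\label{prop:eigen}
For $r\geq0$ we have $Tp_r=\lambda_rp_r$.
\end{prop}

\begin{proof}
By \eqref{eqn:kernel},
\[
\ip{Tf}{g}=(q)_\infty\sum_{m,n\geq0}\frac{q^{mn+m+n}}{(q)_m(q)_n}\,f(q^n)g(q^m)=\ip{f}{Tg}.
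\]
If $\deg g<r$, then $\deg Tg<r$, and so $\ip{Tp_r-\lambda_rp_r}{g}=\ip{p_r}{Tg-\lambda_rg}=0$.
But $Tp_r-\lambda_rp_r$ itself has degree less than $r$. It is therefore zero.
\end{proof}

\section{Nahm-type sums with double poles via diagonalization}
\label{sec:main}

For $d,r\geq0$, put
\begin{equation}\label{eqn:PW}
P_d(y)=1+\frac{1-y}{1+y}\bigl(1-(-y)^d\bigr),\qquad
W_r(w)=\frac{w^r(-w^{-1}q)_r}{(-wq)_r}=\prod_{j=1}^r\frac{w+q^j}{1+wq^j}.
\end{equation}
Thus $P_0=1$, and $P_d(y)=2-2y+\cdots+2(-y)^{d-1}+(-y)^d$ for $d\geq1$.
The product $(-wq)_\infty W_r(w)$ is always read as the entire function $(-wq^{r+1})_\infty\prod_{j=1}^r(w+q^j)$ of $w$.

\begin{thm}\label{thm:main}
For $t\geq1$, $0\leq d\leq t$, $w\in\CC$ and $|q|<1$, we have
\begin{equation}\label{eqn:main}
\dn_{t,t+1-d}(w,q)=\frac{(-wq)_\infty}{(q)_\infty^{t+1}}
\sum_{r\geq0}(-1)^{(t+1)r}q^{t\binom{r+1}2}\,W_r(w)
\Bigl(q^{r^2}P_d(q^{-r})-q^{(r+1)^2}P_d(q^{r+1})\Bigr).
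\end{equation}
\end{thm}

\begin{proof}
First let $0<q<1$. We apply $T^d$ to \eqref{eqn:rec}, using Proposition \ref{prop:eigen}, and evaluate at $x=1$.
Since $p_j(1)=1$, $\lambda_{r-1}=-q^{-r}\lambda_r$ and $\lambda_{r+1}=-q^{r+1}\lambda_r$, we obtain
\begin{align*}
\omega_r\bigl(T^dXp_r\bigr)(1)
&=\lambda_r^d\Bigl(q^{r^2}+\gamma_r\bigl((-q^{-r})^d-1\bigr)-q^{(r+1)^2}+\gamma_{r+1}\bigl((-q^{r+1})^d-1\bigr)\Bigr)\\
&=\lambda_r^d\Bigl(q^{r^2}P_d(q^{-r})-q^{(r+1)^2}P_d(q^{r+1})\Bigr),
\end{align*}
where the second equality is the definition of $P_d$.
Next, we insert the finite orthogonal expansion $x^N=\sum_r\omega_r\ip{x^N}{p_r}\,p_r$ into Proposition \ref{prop:word},
with $s=t+1-d$. As $T^sp_r=\lambda_r^sp_r$, this gives
\[
(q)_N(q)_\infty^t\,\dn_{t,t+1-d}(-q^{N+1},q)
=\sum_{r\geq0}\lambda_r^{t+1}\ip{x^N}{p_r}\Bigl(q^{r^2}P_d(q^{-r})-q^{(r+1)^2}P_d(q^{r+1})\Bigr).
\]
This is \eqref{eqn:main} at $w=-q^{N+1}$, because for that value of $w$ formula \eqref{eqn:moment} shows that
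\[
(q)_N\frac{(-wq)_\infty}{(q)_\infty}\,W_r(w)=\frac{W_r(-q^{N+1})}{1-q^{N+1}}=q^{\binom{r+1}2}\ip{x^N}{p_r}.
\]

It remains to continue analytically. Let $|w|\leq R$ and $|q|\leq\rho<1$.
For a constant $C=C(R,\rho,t)$, the terms of \eqref{eqn:D} are bounded by $C\rho^{n_1+\cdots+n_t}$.
Since $t\binom{r+1}2\geq dr$, the $r$th term of \eqref{eqn:main}, including the prefactor, contains no negative powers of $q$
and is bounded by $C^{r+1}\rho^{r^2}$.
Both sides of \eqref{eqn:main} are thus holomorphic for $w\in\CC$ and $|q|<1$.
For fixed $q\in(0,1)$ they agree at the points $w=-q^{N+1}$, which accumulate at $0$, so they agree for all $w$.
For fixed $w$ they then agree for $q\in(0,1)$, and hence for $|q|<1$.
\end{proof}

\begin{rem}
Theorem 5.1 of \cite{KMR} is the case $t\geq2$, $d=k-i$, where $k=\lceil t/2\rceil$ and $0\leq i\leq k$.
To match the notation, note that $t+1-d$ is $k+i+1$ for $t=2k$ and $k+i$ for $t=2k-1$.
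The expression in parentheses in that theorem is
\begin{multline*}
(-1)^{k-i}q^{kr}\bigl(P_d(q^{-r})-q^{2r+1}P_d(q^{r+1})\bigr)
=q^{ir}-2q^{(i+1)r}+\cdots+2(-1)^{k-i}q^{kr}\\
-2(-1)^{k-i}q^{(k+2)r+1}+\cdots+2q^{(2k-i+1)r+k-i}-q^{(2k-i+2)r+k-i+1},
\end{multline*}
read as $q^{kr}-q^{(k+2)r+1}$ when $i=k$. The remaining exponent $t\binom{r+1}2+r^2-kr$ equals
$(k+1)r^2$ for $t=2k$ and $(k+\frac12)r^2-\frac12r$ for $t=2k-1$, as required.
\end{rem}

\begin{rem}
The two proofs are related as follows. If $f=\sum_rf_rp_r$, then \eqref{eqn:moment} says that
\[
\frac{\ip{x^N}{f}}{(q)_N^2}=\sum_{r=0}^N\frac{f_r/(1-q)}{(q)_{N-r}(q^2)_{N+r}}.
\]
In other words, $\alpha_r=f_r/(1-q)$ and $\beta_N=\ip{x^N}{f}/(q)_N^2$ form a Bailey pair relative to $q$.
Under this correspondence $T$ becomes the move (F) of \cite{KMR}, and $X$ becomes their move (S), namely
$\beta_N\mapsto(1-q^{N+1})^2\beta_{N+1}$. The tridiagonal transformation in \cite[Corollary 3.11]{KMR} is therefore
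the recurrence \eqref{eqn:rec}. The passage to a sum with single poles is unnecessary here because,
by \eqref{eqn:kernel}, the double pole sum is already an iterate of $T$.
\end{rem}

\section{Sum=Product identities and Rogers' false theta functions}
\label{sec:special}

For completeness, we carry out the specializations of \cite{KMR}. Let $\en_{t,-1}=0$ and
\[
\en_{t,d}(w)=(-1)^d\dn_{t,t+1-d}(w,q)+2\sum_{e=0}^{d-1}(-1)^e\dn_{t,t+1-e}(w,q),\qquad 0\leq d\leq t.
\]
We also put
\[
B_r(b)=q^{-br}-q^{b(r+1)},\qquad \Theta_t(M,b)=\sum_{r\geq0}(-1)^{(t+1)r}q^{M\binom{r+1}2}B_r(b).
\]
Setting $n=r$ in the first term of $B_r(b)$ and $n=-r-1$ in the second, and using \eqref{eqn:jtp}, we get
\[
\Theta_t(M,b)=
\begin{cases}
(q^b,q^{M-b},q^M;q^M)_\infty & t\text{ even},\\[1ex]
\displaystyle\sum_{n\in\ZZ}\sgn^*(n)\,q^{M\binom{n+1}2-bn} & t\text{ odd},
\end{cases}
\]
where $\sgn^*(n)$ is $1$ for $n\geq0$ and $-1$ for $n<0$.

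\begin{thm}\label{thm:special}
For $t\geq1$ and $0\leq d\leq t$, we have
\begin{align*}
(q)_\infty^{t+1}\,\en_{t,d}(0)&=\Theta_t(t+3,d+1),\\
(q)_\infty^{t+1}\,\en_{t,d}(1)&=(-q)_\infty\,\Theta_t(t+2,d+1),\\
(q)_\infty^{t+1}\bigl(\en_{t,d}(q^{1/2})+q^{1/2}\en_{t,d-1}(q^{1/2})\bigr)
&=(-q^{1/2})_\infty\,\Theta_t\bigl(t+2,d+\tfrac12\bigr).
\end{align*}
\end{thm}

\begin{proof}
From $P_{d+1}(y)-P_d(y)=(1-y)(-y)^d$ we get, by induction on $d$,
\[
(-1)^dP_d(y)+2\sum_{e=0}^{d-1}(-1)^eP_e(y)=y^d.
\]
Theorem \ref{thm:main} therefore gives
\[
(q)_\infty^{t+1}\,\en_{t,d}(w)=(-wq)_\infty\sum_{r\geq0}(-1)^{(t+1)r}q^{(t+2)\binom{r+1}2}\,W_r(w)B_r(d+1),
\]
and this also holds for $d=-1$, since $B_r(0)=0$.
The first two identities follow from $W_r(0)=q^{\binom{r+1}2}$ and $W_r(1)=1$. The third follows from
\[
W_r(q^{1/2})=q^{r/2}\,\frac{1+q^{1/2}}{1+q^{r+1/2}},\qquad
B_r(d+1)+q^{1/2}B_r(d)=q^{-r/2}(1+q^{r+1/2})\,B_r\bigl(d+\tfrac12\bigr).\qedhere
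\]
\end{proof}

\begin{rem}
Let $d=k-i$. For $t=2k$, the three identities are Theorems 6.1, 6.2 and 6.3 of \cite{KMR};
the first one with $t=2$ and $d=1$ is \eqref{eqn:RR}.
For $t=2k-1$, they are Theorems 7.1, 7.3 and 7.4 of \cite{KMR}.
This includes $t=1$, which is handled there by a separate argument using identities of Rogers.
\end{rem}

\end{document}
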